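# The Cartan connection of a third-order ODE from a single cubic form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a third-order ODE, considered modulo contact transformations, is described by a normal $\mathfrak{sp}(4,\mathbb R)$ Cartan connection. The proof includes M. Godliński's explicit formulae and the two basic invariants. The connection is encoded in one cubic form in three variables, whose coefficients follow from three scalar equations.

## 1. Introduction

This paper concerns the following classical question.

**The contact equivalence problem.** *Attach to each equation $y'''=F(x,y,y',y'')$ a geometric object, computable from $F$, so that two equations are related by a contact transformation exactly when their objects are isomorphic.*

Functions are smooth and transformations are local throughout.

### 1.1. The present status

The first contact invariant of these equations was found by K. Wünschmann [11]. S.-S. Chern [3] solved the problem by E. Cartan's method and obtained a coframe on a ten-dimensional bundle. H. Sato and A. Yoshikawa [9] used N. Tanaka's theory [10] to obtain a normal Cartan connection. M. Godliński [7, Theorem 2.1] wrote this connection explicitly in terms of $F$; see also his paper with P. Nurowski [8].

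The proof in [7, 8] reduces a nine-dimensional structure group three times, prolongs, and reduces again. It then corrects the coframe by solving more than twenty linear conditions on the curvature, with the support of computer algebra. The other known route goes through general existence theorems for Cartan connections [1, 2, 5, 10] and Lie algebra cohomology. It leaves the formulae to a separate calculation.

### 1.2. Results of the paper

We prove Godliński's theorem without prolongation, cohomology or computer algebra. We impose two conditions on the curvature, both visibly invariant. By Cartan's lemma, the first says that the connection comes from a cubic form $C$. Half of the second says that $C$ consists of Taylor polynomials in $y''$. The other half determines these polynomials one after another. The Bianchi identity then gives normality and the reduction to two basic invariants.

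The closest earlier work is D. Fox's treatment of contact projective structures [6], which covers equations cubic in $y''$. Following T. Y. Thomas and J. Harrison, he uses a torsion-free symplectic connection on a cone over the contact manifold. Our first condition is the analogue of this vanishing of torsion, and the description of such connections by symmetric 3-tensors is classical. Letting a connection depend on a direction is L. Berwald's idea; M. Crampin and D. Saunders [4] combine it with Thomas's for second-order systems. Recovering the curvature from its lowest components by the Bianchi identity is standard in Tanaka's theory. What we add is the construction of section 3.2 for arbitrary $F$, and the direct proof of the whole theorem from it.

### 1.3. Notation

The coordinates on the jet space $\mathcal J^2$ are $(x,y,p,q)$. We write $\mathcal D=\partial_x+p\partial_y+q\partial_p+F\partial_q$. A variable used as a subscript denotes a partial derivative, and $\mathcal DF_q$ means $\mathcal D(F_q)$. As in [7],

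$$\begin{aligned}
K&=\tfrac16\mathcal DF_q-\tfrac19F_q^2-\tfrac12F_p,\\
L&=\tfrac13F_{qq}K-\tfrac13F_qK_q-K_p-\tfrac13F_{qy},\\
M&=2K_{qq}K-2K_{qy}+\tfrac13F_{qq}L-\tfrac23F_qL_q-2L_p,\\
W&=\mathcal DK-\tfrac23F_qK+F_y .
\end{aligned}$$

We use the one-forms

$$\omega^1=dy-p\,dx,\quad \omega^2=dp-q\,dx,\quad \omega^3=dq-F\,dx,\quad \omega^4=dx,$$

and $\tilde\omega^3=\omega^3-\tfrac13F_q\omega^2+K\omega^1$. The frame dual to $(\omega^i)$ is $(\partial_y,\partial_p,\partial_q,\mathcal D)$, and

$$[\partial_q,\mathcal D]=\partial_p+F_q\partial_q,\qquad [\partial_p,\mathcal D]=\partial_y+F_p\partial_q,\qquad [\partial_y,\mathcal D]=F_y\partial_q. \tag{1}$$

Angle brackets denote linear span. The algebra $\mathfrak g=\mathfrak{sp}(4,\mathbb R)\cong\mathfrak o(3,2)$ consists of the matrices $P$ with $JP$ symmetric, where $Jz=(z_4,z_3,-z_2,-z_1)^T$. We name the components of a $\mathfrak g$-valued one-form by

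$$\omega=\begin{pmatrix}
\frac12\Omega_1&\frac12\Omega_2&-\frac12\Omega_4&-\frac14\Omega_6\\
\theta^4&\Omega_3-\frac12\Omega_1&-\Omega_5&-\frac12\Omega_4\\
\theta^2&\theta^3&\frac12\Omega_1-\Omega_3&-\frac12\Omega_2\\
2\theta^1&\theta^2&-\theta^4&-\frac12\Omega_1
\end{pmatrix}. \tag{2}$$

Its curvature is $R=d\omega+\omega\wedge\omega$. Its gauge transform by a matrix function $u$ is $\omega^u=u^{-1}\omega u+u^{-1}du$, which has curvature $u^{-1}Ru$.

## 2. Cartan connection on the ten-dimensional bundle

Let $H_6$ be the group of upper triangular symplectic matrices with positive first entry. In the coordinates of [7], with $u_1>0$ and $u_3\neq0$, its elements are

$$u=\begin{pmatrix}
\sqrt{u_1}&\frac{u_2}{2\sqrt{u_1}}&-\frac{u_4}{2\sqrt{u_1}}&\frac{u_2^2u_5}{24u_1^{3/2}u_3}-\frac12\sqrt{u_1}\,u_6\\
0&\frac{u_3}{\sqrt{u_1}}&-\frac{u_5}{\sqrt{u_1}}&\frac{u_2u_5-u_3u_4}{2u_1^{3/2}}\\
0&0&\frac{\sqrt{u_1}}{u_3}&-\frac{u_2}{2\sqrt{u_1}\,u_3}\\
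0&0&0&\frac1{\sqrt{u_1}}
\end{pmatrix}.$$

Call a contact transformation *positive* if it multiplies $\omega^1$ by a positive function. The restriction $u_1>0$ corresponds to these transformations. To cover the others too, such as $y\mapsto-y$, we put $\varepsilon=\operatorname{diag}(1,1,-1,-1)$ and $H=H_6\cup\varepsilon H_6$.

**Theorem 2.1.** *Given $y'''=F(x,y,y',y'')$, let $\omega^c$ be the form (2) on $\mathcal J^2$ with $(\theta^1,\theta^2,\theta^3,\theta^4)=(\omega^1,\omega^2,\tilde\omega^3,\omega^4)$ and*

$$\begin{aligned}
\Omega_1={}&-K_q\,\omega^1,\\
\Omega_2={}&(\tfrac13W_q+L)\,\omega^1-K_q\,\omega^2-K\omega^4,\\
\Omega_3={}&-K_q\,\omega^1+\tfrac16F_{qq}\,\omega^2+\tfrac13F_q\,\omega^4,\\
\Omega_4={}&-(\tfrac13W_{qq}+L_q)\,\omega^1+\tfrac12K_{qq}\,\omega^2,\\
\Omega_5={}&\tfrac12K_{qq}\,\omega^1-\tfrac16F_{qqq}\,\omega^2-\tfrac16F_{qq}\,\omega^4,\\
\Omega_6={}&(\tfrac13\mathcal DW_{qq}-\tfrac43W_{qp}-\tfrac13F_qW_{qq}+\tfrac13F_{qqq}W+M)\,\omega^1\\
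&+\tfrac13(F_{qqy}-F_{qqq}K-W_{qq})\,\omega^2-K_{qq}\,\tilde\omega^3\\
&+(\tfrac23F_{qy}-\tfrac13F_{qq}K-2L-\tfrac43W_q)\,\omega^4 .
\end{aligned} \tag{3}$$

*On the ten-dimensional bundle $\mathcal P^c=\mathcal J^2\times H_6$ put $\hat\omega^c=u^{-1}\omega^cu+u^{-1}du$. Then the following hold.*

*i) $\hat\omega^c$ is a normal Cartan connection.*

*ii) A local diffeomorphism of $\mathcal J^2$ is induced by a positive contact transformation taking the equation $F$ to an equation $\bar F$ if and only if it lifts to an isomorphism of their bundles that preserves the connections. The lift is unique. With $H$ in place of $H_6$, the same holds for all contact transformations.*

*iii) Every component of the curvature of $\hat\omega^c$ is a universal polynomial in*

$$A_1=\frac{u_3^3}{u_1^3}\,W,\qquad B_1=\frac{u_1^2}{6u_3^5}\,F_{qqqq}$$

*and their iterated coframe derivatives.*

Normality is meant in Tanaka's sense. Let $\mathfrak g_k$ consist of the matrices in $\mathfrak g$ supported on the entries $(i,i+k)$, and let $\mathfrak m=\mathfrak g_{-3}\oplus\mathfrak g_{-2}\oplus\mathfrak g_{-1}$. The matrices $e_1,\dots,e_4$ multiplying $\theta^1,\dots,\theta^4$ in (2) form a basis of $\mathfrak m$. Let $(e_i^*)$ be the basis of $\mathfrak g_1\oplus\mathfrak g_2\oplus\mathfrak g_3$ dual to it under the Killing form $\beta$. Write the curvature as $\frac12\sum R_{ij}\,\theta^i\wedge\theta^j$ and put $\kappa(e_i,e_j)=R_{ij}$.

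**Definition 2.2.** A Cartan connection is *normal* if $\kappa(\mathfrak g_i,\mathfrak g_j)\subset\bigoplus_{k>i+j}\mathfrak g_k$ for $i,j<0$, and

$$\sum_i[e_i^*,\kappa(e_i,v)]+\tfrac12\sum_j\kappa([e_j^*,v]_{\mathfrak m},e_j)=0\qquad\text{for all }v\in\mathfrak m. \tag{4}$$

## 3. Proof of Theorem 2.1

### 3.1. Matrices as quadratic forms

We identify $P\in\mathfrak g$ with the quadratic form $\frac12z^TJPz$, where $z=(t,\xi,\eta,2\zeta)^T$ consists of four auxiliary variables. Then (2) becomes

$$\begin{aligned}
\omega={}&\theta^1t^2+\theta^2t\xi+\tfrac12\theta^3\xi^2-\theta^4t\eta-\Omega_1t\zeta+(\tfrac12\Omega_1-\Omega_3)\xi\eta\\
&-\Omega_2\xi\zeta+\tfrac12\Omega_5\eta^2+\Omega_4\eta\zeta+\tfrac12\Omega_6\zeta^2 .
\end{aligned} \tag{5}$$

A matrix has zero first column exactly when its quadratic form is free of $t$. For symplectic $u$, the map $P\mapsto u^{-1}Pu$ is the substitution $z\mapsto uz$. Differentiating in $u$ shows that the commutator is the Poisson bracket

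$$[P,Q]=P_\eta Q_\xi-P_\xi Q_\eta+\tfrac12(P_\zeta Q_t-P_tQ_\zeta). \tag{6}$$

Substituting $uz$ in (5), we see that a gauge transformation with values in $H_6$ acts by

$$\begin{aligned}
\theta^1&\mapsto u_1\theta^1,&\qquad \theta^3&\mapsto u_1^{-1}(\tfrac12u_2^2\theta^1+u_2u_3\theta^2+u_3^2\theta^3),\\
\theta^2&\mapsto u_2\theta^1+u_3\theta^2,& \theta^4&\mapsto u_4\theta^1+u_5\theta^2+u_1u_3^{-1}\theta^4 .
\end{aligned} \tag{7}$$

The matrix $\varepsilon$ changes the signs of $\theta^1,\theta^2,\theta^3$ and fixes $\theta^4$. The elements of $H$ fixing all $\theta^i$ are the matrices $n_s$ that differ from the identity only by the entry $-s/4$ in position $(1,4)$. They act by

$$\omega^{n_s}=\omega\big|_{t\mapsto t-s\zeta/2}+\tfrac12\zeta^2\,ds. \tag{8}$$

In particular $\Omega_1\mapsto\Omega_1+s\theta^1$.

### 3.2. Construction of the connection

**Definition 3.1.** A $\mathfrak g$-valued one-form $\omega$ on $\mathcal J^2$ is *admissible* for $F$ if:

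- **(a)** $(\theta^i)$ is a coframe with $\theta^1\in\langle\omega^1\rangle$, $\theta^2\in\langle\omega^1,\omega^2\rangle$, $\theta^3\in\langle\omega^1,\omega^2,\omega^3\rangle$ and $\theta^4\in\langle\omega^1,\omega^2,\omega^4\rangle$;
- **(b)** the first column of $R$ vanishes;
- **(c)** $R(\mathcal D,X)=0$ whenever $\omega^1(X)=0$.

Gauge transformations with values in $H$ preserve these conditions, by (7) and because $H$ is upper triangular.

**Proposition 3.2.** *Every $F$ has an admissible form. Any two admissible forms are related by exactly one $H$-valued gauge transformation.*

*Proof.* We impose the conditions in turn.

**1) The gauge.** Let $\omega$ satisfy (a) and (b). By (7) we can arrange that $\theta^1=\omega^1$, $\theta^2=\omega^2$ and $\theta^4=h\,dx$ for some function $h$. This fixes the gauge up to $n_s$. The vanishing of the entry $(4,1)$ of $R$ reads

$$d\theta^1=\Omega_1\wedge\theta^1+\theta^4\wedge\theta^2.$$

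Since $d\omega^1=dx\wedge\omega^2$, we get $h=1$ and $\Omega_1\in\langle\omega^1\rangle$. By (8), exactly one $n_s$ removes $\Omega_1$. So there is exactly one gauge in which the first column of $\omega$ is

$$\sigma=(0,\ dx,\ \omega^2,\ 2\omega^1)^T .$$

**2) The cubic form.** The form $\omega_0=t^2\omega^1+t\xi\,\omega^2+\frac12\xi^2dq-t\eta\,dx$ has first column $\sigma$. It satisfies $d\sigma+\omega_0\wedge\sigma=0$, which restates $d\omega^1=dx\wedge\omega^2$ and $d\omega^2=dx\wedge dq$.

The forms with first column $\sigma$ are therefore $\omega=\omega_0+\Gamma$ with $\Gamma$ free of $t$, and the first column of their curvature is $\Gamma\wedge\sigma$. Write

$$\Gamma=\tfrac12\sum\Gamma_{ij}w^iw^j,\qquad (w^i)=(\xi,\eta,\zeta),\qquad (\alpha^i)=(dx,\omega^2,\omega^1),$$

with $\Gamma_{ij}=\Gamma_{ji}$. Then (b) reads $\sum_j\Gamma_{ij}\wedge\alpha^j=0$. By Cartan's lemma this means that $\Gamma_{ij}=\sum_kC_{ijk}\alpha^k$ with $C_{ijk}$ symmetric in $j,k$, and hence totally symmetric. In terms of the cubic form $C=\frac16\sum C_{ijk}w^iw^jw^k$, condition (b) thus says exactly that

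$$\omega=(t^2+C_\zeta)\,\omega^1+(t\xi+C_\eta)\,\omega^2+\tfrac12\xi^2\,dq+(C_\xi-t\eta)\,dx. \tag{9}$$

Here $\theta^3\equiv dq+C_{\xi\xi\xi}\,dx$ modulo $\omega^1,\omega^2$. So (9) satisfies (a) exactly when $C_{\xi\xi\xi}=-F$.

It remains to show that exactly one such $C$ satisfies (c), that is, $R(\partial_q,\mathcal D)=R(\mathcal D,\partial_p)=0$. We use (1), (6) and

$$R(X,Y)=X\omega(Y)-Y\omega(X)-\omega([X,Y])+[\omega(X),\omega(Y)],$$

noting that $\omega(\mathcal D)=C_\xi+\frac12F\xi^2-t\eta$.

**3) Taylor polynomials.** Put

$$\delta=\partial_q+[\tfrac12\xi^2,\,\cdot\,]=\partial_q-\xi\partial_\eta,\qquad S=\delta C.$$

Then

$$R(\partial_q,\partial_p)=S_\eta,\qquad R(\partial_q,\mathcal D)=\delta(C_\xi)-C_\eta=S_\xi. \tag{10}$$

Consider any homogeneous form $Q=\sum Q^{jk}\xi^{n-j-k}\eta^j\zeta^k$. The equation $(\delta Q)_\xi=0$ says that $(j+1)Q^{j+1,k}=\partial_qQ^{jk}$ for $j+k<n$. Therefore

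$$(\delta Q)_\xi=0\iff Q^{jk}=\tfrac1{j!}\,\partial_q^{\,j}Q^{0k}\quad\text{for all }j+k\le n. \tag{11}$$

So $R(\partial_q,\mathcal D)=0$ exactly when

$$\begin{aligned}
C={}&a\xi^3+a_q\xi^2\eta+\tfrac12a_{qq}\xi\eta^2+\tfrac16a_{qqq}\eta^3\\
&+\zeta\,(b\xi^2+b_q\xi\eta+\tfrac12b_{qq}\eta^2)+\zeta^2(c\xi+c_q\eta)+f\zeta^3 ,
\end{aligned} \tag{12}$$

where $a=-F/6$ and $b,c,f$ are arbitrary functions. Assume this from now on, so that $S_\xi=0$.

**4) The remaining three functions.** Put $\lambda=F\xi+C_{\xi\xi}=2a_q\eta+2b\zeta$. By (6),

$$[\omega(\mathcal D),\omega(\partial_p)]=C_{\xi\eta}^2-t^2-\lambda C_{\eta\eta}+\tfrac12(\xi C_{\xi\zeta}+\eta C_{\eta\zeta}).$$

The other terms of $E=R(\mathcal D,\partial_p)$ add up to $\mathcal DC_\eta-C_{\xi p}+t^2+C_\zeta$. Euler's identity for the quadratic form $C_\zeta$ then gives

$$E=\mathcal DC_\eta-C_{\xi p}+C_{\xi\eta}^2-\lambda C_{\eta\eta}+2C_\zeta-\tfrac12\zeta C_{\zeta\zeta}. \tag{13}$$

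We claim that $E$ vanishes as soon as it vanishes at $\eta=0$. The derivation $\delta$ commutes with $\partial_\eta,\partial_\zeta,\partial_p$, and

$$[\delta,\mathcal D]=\partial_p+F_q(\delta+\xi\partial_\eta),\qquad \delta(C_\xi)=C_\eta,\qquad \delta\lambda=F_q\xi+2C_{\xi\eta}.$$

When we apply $\delta$ to (13), the terms $C_{\eta p}$, $F_q\xi C_{\eta\eta}$ and $2C_{\xi\eta}C_{\eta\eta}$ each occur twice with opposite signs. What remains is

$$\delta E=(\mathcal D+F_q)S_\eta-\lambda S_{\eta\eta}+2S_\zeta-\tfrac12\zeta S_{\zeta\zeta}.$$

Neither $S$ nor $\lambda$ contains $\xi$. Hence $(\delta E)_\xi=0$, and the claim follows from (11).

Now put $\xi=1$, $\eta=0$ in (13). The coefficients of $1,\zeta,\zeta^2$ vanish exactly when

$$\begin{aligned}
2b&=3a_p-\mathcal Da_q-4a_q^2,\\
3c&=2b_p-\mathcal Db_q-4a_qb_q+2ba_{qq},\\
3f&=c_p-\mathcal Dc_q-b_q^2+2bb_{qq}.
\end{aligned} \tag{14}$$

These formulae define $b$, $c$ and $f$ in turn. So there is exactly one admissible form with first column $\sigma$. Together with step 1), this proves the proposition. ∎

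### 3.3. Explicit formulae

The connection is already explicit in (9), (12) and (14). This section only translates it into the notation of (3). We show that $\omega^c=\omega^{n_s}$ for $s=-K_q$, so that $\omega^c$ is admissible.

Differentiating the definitions of $K$ and $W$ with respect to $q$ gives

$$\mathcal DF_{qq}=6K_q+2F_{qp}+\tfrac13F_qF_{qq},\qquad \mathcal DK_q=W_q+L+\tfrac13F_{qq}K-\tfrac23F_{qy}. \tag{15}$$

With $N=\frac13W_q+L$, equations (14) then become

$$2b=K,\qquad 2c=-N,\qquad 6f=\mathcal DN_q-N_p-\tfrac12K_q^2+KK_{qq}.$$

By (5), (8), (9) and (12), the form $\omega^{n_s}$ has $\theta^3=\tilde\omega^3$ and

$$\begin{aligned}
\Omega_1&=s\,\omega^1,\\
\Omega_2&=-2c\,\omega^1+(\tfrac s2-b_q)\,\omega^2-2b\,\omega^4,\\
\Omega_3&=(\tfrac s2-b_q)\,\omega^1-a_{qq}\,\omega^2-2a_q\,\omega^4,\\
\Omega_4&=2c_q\,\omega^1+b_{qq}\,\omega^2+(\tfrac s2+b_q)\,\omega^4,\\
\Omega_5&=b_{qq}\,\omega^1+a_{qqq}\,\omega^2+a_{qq}\,\omega^4,\\
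\Omega_6&=ds+(6f+\tfrac12s^2)\,\omega^1+2c_q\,\omega^2+2c\,\omega^4 .
\end{aligned}$$

For $s=-K_q$ the first five agree with (3) on sight, and

$$\Omega_6=-dK_q+(\mathcal DN_q-N_p+KK_{qq})\,\omega^1-N_q\,\omega^2-N\omega^4. \tag{16}$$

To compare (16) with (3), we use the frame $(Z,Y,\partial_q,\mathcal D)$ dual to $(\omega^1,\omega^2,\tilde\omega^3,\omega^4)$. Here $Y=\partial_p+\frac13F_q\partial_q$ and $Z=\partial_y-K\partial_q$. The definitions and (1) give

$$\begin{aligned}
L&=-YK-\tfrac13ZF_q,&\qquad [Y,\mathcal D]&=2Z-\partial_y+\tfrac13F_qY,\\
L_q&=-YK_q-\tfrac13ZF_{qq},& [Z,\mathcal D]&=W\partial_q-KY.
\end{aligned} \tag{17}$$

The two expressions for $\Omega_6$ clearly agree on $\partial_q$. They agree on $\mathcal D$ by (15), and on $Y$ by the formula for $L_q$. Agreement on $Z$ amounts to

$$\mathcal DL_q+Y(W_q+L)+K_{qy}-\tfrac13F_{qqq}W=\tfrac13(F_{qq}L-F_qL_q). \tag{18}$$

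To prove this, apply $\mathcal D$ to the formula for $L_q$:

$$\mathcal DL_q=-Y\mathcal DK_q+[Y,\mathcal D]K_q-\tfrac13Z\mathcal DF_{qq}+\tfrac13[Z,\mathcal D]F_{qq}.$$

After inserting (15) and the two commutators, the left side of (18) becomes

$$\begin{aligned}
&-\tfrac13F_{qq}(YK+\tfrac13ZF_q)+\tfrac13F_q(YK_q+\tfrac13ZF_{qq})\\
&+\tfrac23\big(YF_{qy}-K\,YF_{qq}-ZF_{qp}-\tfrac13F_q\,ZF_{qq}\big).
\end{aligned}$$

The first line is the right side of (18), by (17). The second line vanishes on writing out $Y$ and $Z$. Thus $\omega^c=\omega^{n_s}$.

### 3.4. Contact invariance

Since $(\theta^i)$ is a coframe, $\hat\omega^c$ is a Cartan connection. We now prove ii).

A local diffeomorphism $\Phi$ of $\mathcal J^2$ comes from a contact transformation taking $F$ to $\bar F$ exactly when the forms $\Phi^*\bar\omega^i$ satisfy (a). Indeed, preserving $\langle\omega^1,\omega^2,\omega^4\rangle=\langle dx,dy,dp\rangle$ means that $\Phi$ covers a map of the $(x,y,p)$-space. Preserving $\langle\omega^1\rangle$ means that this map is contact. Preserving $\langle\omega^1,\omega^2\rangle$ means that $\Phi$ is the induced map on second jets. Matching the systems $\langle\omega^1,\omega^2,\omega^3\rangle$ means that solutions go to solutions.

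A bundle isomorphism covering $\Phi$ has the form $(j,g)\mapsto(\Phi(j),u(j)^{-1}g)$. It preserves the connections exactly when

$$\Phi^*\bar\omega^c=(\omega^c)^u. \tag{19}$$

Suppose that $\Phi$ is a contact equivalence. It preserves $\ker\omega^1$ and sends $\langle\mathcal D\rangle$ to $\langle\bar{\mathcal D}\rangle$, so $\Phi^*\bar\omega^c$ is admissible for $F$. By Proposition 3.2, equation (19) holds for exactly one $H$-valued $u$. By (7), this $u$ takes values in $H_6$ exactly when $\Phi$ is positive.

Conversely, (19) implies that $\Phi^*\bar\omega^c$ satisfies (a), so $\Phi$ is a contact equivalence. This proves ii).

### 3.5. Curvature and normality

From now on $\theta^i$ and $\Omega_\mu$ denote the components of $\hat\omega=\hat\omega^c$ on $\mathcal P^c$, and $\hat R=\frac12\sum R_{ij}\theta^i\wedge\theta^j$ is its curvature. Conditions (b) and (c) hold in every gauge. So all $R_{ij}$ are free of $t$, and $R_{24}=R_{34}=0$.

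The Bianchi identity is $d\hat R=\hat R\wedge\hat\omega-\hat\omega\wedge\hat R$. Its first column says that $\hat R\wedge(\frac12\Omega_1,\theta^4,\theta^2,2\theta^1)^T=0$. Multiplying by $z^TJ$, we get

$$\hat R_\xi\wedge\theta^4+\hat R_\eta\wedge\theta^2+\hat R_\zeta\wedge\theta^1=0.$$

In components,

$$\partial_\eta R_{41}=\partial_\xi R_{21},\qquad \partial_\xi R_{13}=\partial_\xi R_{23}=0,\qquad \partial_\eta R_{13}=\partial_\zeta R_{23}.$$

Hence there are unique cubic forms $\mathbf A(\xi,\eta,\zeta)$, with no $\zeta^3$ term, and $\mathbf B(\eta,\zeta)$ such that

$$\hat R=(\mathbf A_\xi\,\theta^4+\mathbf A_\eta\,\theta^2)\wedge\theta^1+(\mathbf B_\eta\,\theta^2+\mathbf B_\zeta\,\theta^1)\wedge\theta^3. \tag{20}$$

Quadratic forms free of $t$ lie in $\bigoplus_{k\ge-1}\mathfrak g_k$, so the first condition of Definition 2.2 holds.

The Killing form is a multiple of the trace form. By (2) and (5), up to one common factor,

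$$(e_1^*,e_2^*,e_3^*,e_4^*)=(\zeta^2,\ \eta\zeta,\ \tfrac12\eta^2,\ \xi\zeta).$$

By (6), these act on forms free of $t$ as $0$, $\zeta\partial_\xi$, $\eta\partial_\xi$ and $-\zeta\partial_\eta$. For $v=e_j$, the first sum in (4) is therefore proportional to

$$\zeta\,\partial_\xi R_{2j}+\eta\,\partial_\xi R_{3j}-\zeta\,\partial_\eta R_{4j}.$$

By (20), this equals $\zeta(\mathbf A_{\eta\xi}-\mathbf A_{\xi\eta})=0$ for $j=1$, and it vanishes term by term for $j=2,3,4$.

By invariance of $\beta$, the second sum in (4) equals $\sum_{i,j}\beta([e_i^*,e_j^*],v)R_{ij}$. The bracket $[e_i^*,e_j^*]$ is nonzero only for $\{i,j\}=\{2,4\}$ or $\{3,4\}$, and for these $R_{ij}=0$. This proves i).

### 3.6. The two basic invariants

Define $A_1=\mathbf A_{\xi\xi\xi}$ and $B_1=\mathbf B_{\eta\eta\eta}$. We first show that they generate the curvature, and then compute them.

Let $X_1,\dots,X_4$ be the first four fields of the frame dual to $(\theta^i,\Omega_\mu)$. Modulo the $\Omega_\mu$, the equation $d\hat\omega=\hat R-\hat\omega\wedge\hat\omega$ gives

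$$d\theta^1\equiv\theta^4\wedge\theta^2,\quad d\theta^2\equiv\theta^4\wedge\theta^3,\quad d\theta^3\equiv(A_1\theta^4+\mathbf A_{\xi\xi\eta}\theta^2)\wedge\theta^1,\quad d\theta^4\equiv0,$$

and the Bianchi identity reads $d\hat R+\sum_i\theta^i\wedge[e_i,\hat R]\equiv0$. We set $t=0$ in it. By (6), the elements $e_1,\dots,e_4$ then act on $\hat R$ as $0$, $-\frac12\xi\partial_\zeta$, $-\xi\partial_\eta$ and $\frac12\eta\partial_\zeta$. The coefficients of $\theta^4\wedge\theta^2\wedge\theta^3$, $\theta^4\wedge\theta^1\wedge\theta^3$ and $\theta^2\wedge\theta^4\wedge\theta^1$ yield

$$\begin{aligned}
(1+\tfrac12\eta\partial_\eta)\,\mathbf B_\zeta&=-X_4\mathbf B_\eta,\\
(1+\xi\partial_\xi)\,\mathbf A_\eta&=X_3\mathbf A_\xi+X_4\mathbf B_\zeta+\tfrac12\eta\,\mathbf B_{\zeta\zeta},\\
\tfrac12(\xi\partial_\xi+\eta\partial_\eta)\,\mathbf A_\zeta&=X_2\mathbf A_\xi-X_4\mathbf A_\eta-A_1\mathbf B_\eta .
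\end{aligned}$$

Each operator on the left multiplies every monomial that occurs by a positive number, since $\mathbf A_\zeta$ has no $\zeta^2$ term. So the first equation determines $\mathbf B$ from $B_1$, by induction on the power of $\zeta$. The second, taken at $\zeta=0$, determines $\mathbf A(\xi,\eta,0)$ from $A_1$ and $\mathbf B$, by induction on the power of $\eta$. The third determines the rest of $\mathbf A$, by induction on the power of $\zeta$. Thus all curvature components are polynomials in $A_1$, $B_1$ and their coframe derivatives.

In the gauge (9) we have $R_{41}=R(\mathcal D,\partial_y)$ and $R_{23}=R(\partial_p,\partial_q)$. Computing as in step 4),

$$R(\mathcal D,\partial_y)=\mathcal DC_\zeta-C_{\xi y}+C_{\xi\eta}C_{\xi\zeta}-\lambda C_{\eta\zeta}+\tfrac12\eta\,C_{\zeta\zeta}.$$

From this and (10), in that gauge,

$$A_1=2(\mathcal Db-3a_y+4a_qb)=W,\qquad B_1=-S_{\eta\eta\eta}=\tfrac16F_{qqqq}.$$

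Now change the gauge by $u\in H_6$. By (7) and $R_{24}=R_{34}=0$, the change of coframe multiplies $R_{41}$ by $u_3/u_1^2$ and $R_{23}$ by $u_1/u_3^3$. The substitution $z\mapsto uz$ multiplies the $\xi^2$ coefficient of a form free of $t$ by $u_3^2/u_1$. It multiplies the $\eta^2$ coefficient of a form in $\eta,\zeta$ by $u_1/u_3^2$.

So $A_1$ and $B_1$ acquire the factors $u_3^3/u_1^3$ and $u_1^2/u_3^5$. Both factors equal $1$ for $n_s$, so the passage from (9) to $\omega^c$ changes neither function. This proves iii) and completes the proof of Theorem 2.1. ∎

## References

1. A. Čap, H. Schichl, *Parabolic geometries and canonical Cartan connections*, Hokkaido Math. J. 29 (2000), 453–505.
2. A. Čap, J. Slovák, *Parabolic Geometries I: Background and General Theory*, Amer. Math. Soc., 2009.
3. S.-S. Chern, *The geometry of the differential equation $y'''=F(x,y,y',y'')$*, Sci. Rep. Nat. Tsing Hua Univ. (A) 4 (1940), 97–111.
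4. M. Crampin, D. J. Saunders, *Projective connections*, J. Geom. Phys. 57 (2007), 691–727.
5. B. Doubrov, B. Komrakov, T. Morimoto, *Equivalence of holonomic differential equations*, Lobachevskii J. Math. 3 (1999), 39–71.
6. D. J. F. Fox, *Contact projective structures*, Indiana Univ. Math. J. 54 (2005), 1547–1598; arXiv:math/0402332.
7. M. Godliński, *Geometry of Third-Order Ordinary Differential Equations and Its Applications in General Relativity*, PhD thesis, University of Warsaw, 2008; arXiv:0810.2234.
8. M. Godliński, P. Nurowski, *Geometry of third-order ODEs*, arXiv:0902.4129.
9. H. Sato, A. Y. Yoshikawa, *Third order ordinary differential equations and Legendre connections*, J. Math. Soc. Japan 50 (1998), 993–1013.
10. N. Tanaka, *On the equivalence problems associated with simple graded Lie algebras*, Hokkaido Math. J. 8 (1979), 23–84.
11. K. Wünschmann, *Über Berührungsbedingungen bei Integralkurven von Differentialgleichungen*, Dissertation, Greifswald, 1905.
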